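\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\vect}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\begin{document}

\title{Learning a threshold function at the cost of specifying it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The teaching dimension $\sigma(X)$ of a finite set $X\subset\R^n$ is the number of points needed, in the worst case, to specify a threshold function on $X$. It is a lower bound on the number of membership queries needed to learn such a function. For the grid $\{0,\dots,k-1\}^n$ of fixed dimension $n\ge3$, the teaching dimension is known to be $\Theta(\log^{n-2}k)$, while the best available bound for learning was $O(\log^{n-1}k/\log\log k)$. We close this gap by showing that $\Theta(\log^{n-2}k)$ membership queries are necessary and sufficient, and our algorithm runs in time polynomial in $\log k$. More generally, if $X$ is the set of lattice points of any convex body of fixed dimension, then the number of queries is $\Theta(\sigma(X)+\log|X|)$. Without convexity this fails already in the plane. The proof also shows that threshold functions on the grid can be learned with $O(\log k)$ membership queries and a constant number of equivalence queries, and it determines the randomized and quantum query complexities of the problem.
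\end{abstract}

\section{Introduction}

Let $X$ be a finite subset of $\R^n$. A function $f\colon X\to\{0,1\}$ is a \emph{threshold function}, or a \emph{halfspace}, if its zeros and its ones lie on opposite sides of a hyperplane. The classical domains are the grids $E_k^n$, where $E_k=\{0,1,\dots,k-1\}$. They give the Boolean threshold functions for $k=2$ and the threshold functions of $k$-valued logic in general.

We compare two ways of identifying a threshold function by its values. A teacher, who knows $f$, presents a \emph{specifying set}: a set of points on which no other threshold function agrees with $f$ \cite{GK95,ABS95}. The number of points that the teacher needs in the worst case is the \emph{teaching dimension} $\sigma(X)$. A learner, who does not know $f$, asks for its values one point at a time. These questions are called \emph{membership queries}, and we write $\tau(X)$ for the number of them that the best learner needs in the worst case. The points chosen by a successful learner form a specifying set, so $\tau(X)\ge\sigma(X)$. This inequality is one of the main reasons for studying specifying sets, and it raises the question of how much more the learner has to pay.

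For the Boolean cube both numbers equal $2^n$. For fixed $n$ and growing $k$, the problem of determining $\tau(E_k^n)$ goes back to Shevchenko \cite{Sh87}, who showed that it is at most polynomial in $\log k$. The answer is $\Theta(\log k)$ for $n\le2$ \cite{BM95}. For $n\ge3$, the best bounds known to us are
\begin{equation}\label{eq:old}
\tau(E_k^n)=\Omega(\log^{n-2}k)\qquad\text{and}\qquad
\tau(E_k^n)=O\Bigl(\frac{\log^{n-1}k}{\log\log k}\Bigr).
\end{equation}
The first is proved in \cite{SZ98}, and the second follows by combining \cite{He95} with \cite{CZ16}.

\paragraph*{Our contribution}

We prove that, for every fixed $n\ge3$,
$$
\tau(E_k^n)=\Theta(\log^{n-2}k),
$$
and that this number of queries is achieved in time polynomial in $\log k$. This is a special case of a result on all \emph{lattice-convex} sets, that is, sets consisting of all lattice points of a bounded convex region. For every such set $X\subset\Z^n$ we show that
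\begin{equation}\label{eq:new}
\tau(X)=\Theta\bigl(\sigma(X)+\log|X|\bigr),
\end{equation}
with constants depending only on $n$. Thus, up to a constant factor, the learner pays what the teacher pays plus the cost of one binary search. The assumption on $X$ cannot be dropped: we construct subsets of $\Z^2$ for which (\ref{eq:new}) is false.

We derive (\ref{eq:new}) from a stronger statement about learners that may also ask \emph{equivalence queries}, in which a threshold function is proposed and is either confirmed or refuted by a counterexample. A constant number of these is enough to bring the number of membership queries down to $O(\log|X|+\sigma(X)^{\varepsilon})$ for any fixed $\varepsilon>0$, and hence to $O(\log k)$ on the grid. It follows, in addition, that the randomized query complexity is of the same order as $\tau(X)$ and that the quantum query complexity is $\Theta(\sqrt{\sigma(X)}+\log|X|)$.

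\paragraph*{Related work}

Specifying sets of Boolean threshold functions were studied by Anthony, Brightwell and Shawe-Taylor \cite{ABS95}. Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh \cite{LRZZZ17}, whose paper is the starting point of ours, compared these sets with the sets of extremal points and refuted a conjecture of \cite{ABS95} on the functions that are easiest to specify. Later developments can be found in \cite{LZZZ22,An26}.

For fixed $n$, Heged\H{u}s \cite{He94} proved that $\sigma(E_k^n)=O(\log^{n-1}k)$. Shevchenko and Zolotykh \cite{SZ98} obtained the lower bound $\Omega(\log^{n-2}k)$, and Chirkov and Zolotykh \cite{CZ16} matched it. Learning algorithms for the grid appear in \cite{Sh87,He94,He95,ZS95}. The general method of Moshkov \cite{Mo83} and Heged\H{u}s \cite{He95} gives, for any set $X\subset\R^n$ with $2\le|X|<\infty$,
\begin{equation}\label{eq:MH}
\tau(X)=O\Bigl(\frac{\sigma(X)\log|X|}{\log\sigma(X)}\Bigr),
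\end{equation}
which is the source of the upper bound in (\ref{eq:old}). With equivalence queries alone, $\Theta(\log k)$ queries are necessary and sufficient on the grid \cite{MT94}.

Our proof borrows three ideas. Grouping lattice points by their approximate distances to the facets of a polytope is the standard way to bound the number of vertices of an integer hull \cite{Sh81,HL83,CHKM92}, and covers by parallelepipeds are used for a related purpose in \cite{CZ16}. Cutting a flat convex body into a few lattice hyperplanes is the recursion of Lenstra \cite{Le83}. Asking a query that splits the candidates well, and testing their majority vote if there is none, is the refinement of the halving algorithm used in \cite{Mo83,He95,BGHM96}. What is new is the way they are combined. The majority vote is taken only over the values at the vertices of a suitable cover, and we show that once these values are known, $O(\log|X|)$ queries reduce the dimension.

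\paragraph*{Organization of the paper}
Section~\ref{sec:pre} fixes the terminology and collects the known facts that we use. Section~\ref{sec:non} constructs the non-convex examples. The main theorem is proved in Section~\ref{sec:main}, which does not depend on Section~\ref{sec:non}, and its consequences are drawn in Section~\ref{sec:cor}. Some remaining questions are listed in Section~\ref{sec:con}.

\section{Preliminaries}
\label{sec:pre}

The dimension $n\ge1$ is fixed. The constants in the asymptotic notation depend only on $n$ and on other parameters that are declared fixed. We write $\log$ for the binary logarithm and $[t]$ for $\{1,\dots,t\}$. The dimension of a set is that of its affine hull.

\subsection{Threshold functions}

Let $X\subset\R^n$ be finite and non-empty.

\begin{definition}
An affine function $\ell\colon\R^n\to\R$ \emph{represents} $f\colon X\to\{0,1\}$ if $\ell(\vect x)>0$ whenever $f(\vect x)=1$ and $\ell(\vect x)<0$ whenever $f(\vect x)=0$. A function that has a representation is a \emph{threshold function}. The set of threshold functions on $X$ is denoted by $\HH(X)$.
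\end{definition}

Sweeping $X$ with a generic hyperplane produces $|X|+1$ threshold functions. Together with the classical bound $2\sum_{i=0}^n\binom{|X|-1}{i}$ on their total number \cite{Co65}, this gives
\begin{equation}\label{eq:count}
|X|+1\le|\HH(X)|\le2|X|^n.
\end{equation}

An \emph{example} is a pair $(\vect x,\alpha)\in X\times\{0,1\}$. A set of examples is \emph{consistent} if some threshold function agrees with all of them. The next theorem is Helly's theorem in the $(n+1)$-dimensional space of affine functions.

\begin{theorem}\label{th:kirch}{\rm\cite{Ki03}}
Every inconsistent set of examples has an inconsistent subset of size at most $n+2$.
\end{theorem}

\subsection{Specifying sets and essential points}

\begin{definition}
A set $S\subseteq X$ \emph{specifies} $f\in\HH(X)$ if no other member of $\HH(X)$ agrees with $f$ on $S$. The least size of such a set is the \emph{specification number} of $f$. The \emph{teaching dimension} $\sigma(X)$ is the largest specification number of a member of $\HH(X)$.
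\end{definition}

A point is \emph{essential} for $f$ if changing the value of $f$ at this point alone gives a threshold function. A \emph{section} of $X$ is a non-empty intersection of $X$ with an affine subspace. The following facts are standard, and we recall their proofs.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The essential points of $f\in\HH(X)$ form its unique minimal specifying set.
\item[(b)] If $Y$ is a section of $X$, then $\conv Y$ has at most $\sigma(X)$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every specifying set contains every essential point. The representations of $f$ form an open polyhedral cone, defined by one inequality for each point of $X$, and distinct points give distinct bounding hyperplanes. The inequalities that define facets suffice to describe the cone, so the corresponding points specify $f$. Crossing a facet at a generic point changes only one value of $f$, so these points are essential.

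(b) Every vertex of $\conv Y$ is essential for a constant function on $Y$. It therefore suffices to show that $\sigma(Y)\le\sigma(X)$, and by induction we may assume that $Y$ is cut out by one affine equation $a(\vect x)=0$. If $\ell$ represents $g\in\HH(Y)$, then for small $\theta>0$ the function $a+\theta\ell$ represents an extension $\hat g\in\HH(X)$ of $g$. The values of $\hat g$ outside $Y$ do not depend on $g$. Hence, if $S$ specifies $\hat g$, then $S\cap Y$ specifies $g$.
\end{proof}

\subsection{Learning with queries}

A learning algorithm knows $X$ and must output an unknown \emph{target} $f\in\HH(X)$. It is deterministic unless stated otherwise. We use the two standard types of queries \cite{An88} and an auxiliary third type.
\begin{itemize}
\item A \emph{membership query} is a point $\vect x\in X$. The answer is $f(\vect x)$.
\item An \emph{equivalence query} is a function $h\in\HH(X)$. The answer is `yes' if $h=f$, and otherwise an arbitrary point at which $h$ and $f$ differ.
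\item A \emph{batch query} is a non-empty set $S\subseteq X$. The answer is the restriction of $f$ to $S$. The \emph{size} of the query is $|S|$.
\end{itemize}

\begin{definition}
The number $\tau(X)$ is the least $q$ such that some algorithm learns every $f\in\HH(X)$ with at most $q$ membership queries and no other queries.
\end{definition}

The queried points must specify the target, and every answer is one bit. By (\ref{eq:count}), therefore,
\begin{equation}\label{eq:lower}
\tau(X)\ge\max\{\sigma(X),\log|X|\}.
\end{equation}

\subsection{Lattice-convex sets and lattice width}

\begin{definition}
A finite non-empty set $X\subset\Z^n$ is \emph{lattice-convex} if $X=\Z^n\cap\conv X$.
\end{definition}

A section $Y$ of a lattice-convex set is lattice-convex. If $Y$ has dimension $d$, we can choose coordinates on its affine hull in which the lattice points form $\Z^d$. Then $Y$ becomes a $d$-dimensional lattice-convex subset of $\Z^d$, with the same threshold functions.

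A \emph{convex body} is a compact convex set with non-empty interior. The \emph{oscillation} of an affine function $\ell$ on a convex body $D$ is $\osc_D\ell=\max_D\ell-\min_D\ell$. The \emph{lattice width} $w(D)$ is the least oscillation on $D$ of a non-zero linear function with integer coefficients. It is invariant under translations, and $w(\theta D)=|\theta|\,w(D)$ for $\theta\ne0$. The lattice points of $D$ lie on at most $w(D)+1$ parallel hyperplanes. We need Khinchin's flatness theorem.

\begin{theorem}\label{th:flat}{\rm(see \cite{KL88})}
There is a positive integer $\omega=\omega(n)$ such that every convex body $D\subset\R^n$ with $w(D)>\omega$ contains a lattice point.
\end{theorem}

\begin{lemma}\label{lem:vol}
If $D\subset\R^n$ is a convex body with $w(D)>2\omega$, then
$$1\le\vol D\le2^n|D\cap\Z^n|.$$
\end{lemma}
\begin{proof}
The volume of a body is the average number of lattice points in its translates by vectors of $[0,1)^n$. Every translate of $D$ contains a lattice point, so $\vol D\ge1$. Choose $\vect t$ such that $\vect t+\frac12D$ contains at least $2^{-n}\vol D$ lattice points. By Theorem~\ref{th:flat} there is a lattice point $\vect z\in\vect t-\frac12D$. Then $\vect t-\vect z+\frac12D$ is contained in $\frac12D+\frac12D=D$ and has as many lattice points as $\vect t+\frac12D$.
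\end{proof}

We will also use a well-known property of simplices of maximum volume.

\begin{observation}\label{obs:simplex}
Let $K$ be a polytope of dimension $r$, and let $\vect x_0,\dots,\vect x_r$ be vertices of $K$ that span a simplex of maximum $r$-dimensional volume. Then every point of $K$ has the form $\vect x_0+\sum_{j=1}^rt_j(\vect x_j-\vect x_0)$ with $|t_j|\le1$ for all $j$.
\end{observation}

Indeed, it is enough to check this for a vertex of $K$, and putting that vertex in place of $\vect x_j$ multiplies the volume of the simplex by $|t_j|$.

\section{Non-convex domains on which learning is harder than teaching}
\label{sec:non}

We first show that (\ref{eq:new}) is not a general property of halfspaces in fixed dimension. For $j=t$, the following theorem gives sets with $\sigma(X)+\log|X|=O(t\log t)$ and $\tau(X)\ge t(t-1)$. It also shows that (\ref{eq:MH}) cannot be improved for arbitrary planar sets.

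\begin{theorem}\label{th:non}
For all integers $t\ge2$ and $j\ge1$ there is a set $X\subset\Z^2$ with $|X|\le4t^j$, $\sigma(X)\le6t+10$ and $\tau(X)\ge j(t-1)$.
\end{theorem}
\begin{proof}
We construct sets $Y_0,Y_1,\dots$ of rational points and obtain $X$ by scaling $Y_j$. The points of each $Y_j$ will have distinct first coordinates, and $\conv Y_j$ will have at most three vertices. The set $Y_0$ is a single point.

For $i\in[t]$ let $T_i(x,y)=y-2ix+i^2$. The line $T_i=0$ touches the parabola $y=x^2$ at $(i,i^2)$, and $T_i$ is positive on the rest of the parabola. We call the points $(-4t,9t^2)$, $(0,-9t^2)$, $(4t,9t^2)$ the \emph{guards}. Each $T_i$ has the signs $+,-,+$ at the guards, and each $(i,i^2)$ is in the interior of the triangle that they span. For a small rational $\theta>0$ put
$$
\phi_i(u,v)=(i+\theta u,\ i^2+2i\theta u+\theta^2v),
$$
so that $T_i(\phi_i(u,v))=\theta^2v$. The set $Y_{j+1}$ consists of the guards and the $t$ \emph{copies} $C_i=\phi_i(Y_j)$. Thus $|Y_j|=t^j+3(t^j-1)/(t-1)\le4t^j$. If $\theta$ is small enough, then $Y_{j+1}$ has the two required properties, $T_i$ is positive on all copies other than $C_i$, and no line meets the convex hulls of three copies. In the \emph{local coordinates} $(u,v)=\phi_i^{-1}(x,y)$, every point of $Y_{j+1}\setminus C_i$ satisfies
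\begin{equation}\label{eq:far}
|u|=O(\theta^{-1}),\qquad|v|=\Theta(\theta^{-2})
\end{equation}
as $\theta\to0$ with $t$ and $Y_j$ fixed.

Call a threshold function \emph{vertical} if it has a representation that does not depend on the second coordinate. This notion is preserved by $\phi_i$. Call $f\in\HH(Y_{j+1})$ \emph{tangent at $i$} if $T_i$ or $-T_i$ represents its restriction to $Y_{j+1}\setminus C_i$.

\begin{claim}\label{cl:tangent}
For sufficiently small $\theta$, every $f\in\HH(Y_{j+1})$ whose restriction to $C_i$ is not vertical is tangent at $i$ and is specified by $C_i$.
\end{claim}

To see this, let $au+bv+c$ be any representation of the restriction in local coordinates. Then $b\ne0$, and the sign of $b$ is the same for all representations, since they form a convex set. Assume $|b|=1$. Then $|a|$ is at most the largest absolute slope of a line through two points of $Y_j$. Otherwise $au+bv+c$ would be monotone on $Y_j$ ordered by $u$, and the restriction would be vertical. The restriction is not constant, so the line $au+bv+c=0$ meets $\conv Y_j$, which bounds $|c|$. These bounds do not depend on $\theta$. By (\ref{eq:far}), for small $\theta$ the sign of $au+bv+c$ on $Y_{j+1}\setminus C_i$ is that of $bv$. This proves the claim.

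We now show by induction that the specification number is at most $3t+7$ for vertical functions on $Y_j$, and at most $6t+10$ for all threshold functions on $Y_j$. This is clear for $j=0$. Let $f\in\HH(Y_{j+1})$, and let $V$ consist of the guards and the vertices of the convex hulls of the copies, so that $|V|\le3t+3$. A threshold function $f'$ that agrees with $f$ on $V$ agrees with it on every copy on which either of them is constant. In particular, $f'$ is tangent at $i$ if and only if $f$ is. There are three cases.
\begin{enumerate}
\item The function $f$ is tangent at no $i$. This case includes all vertical $f$, because of the signs at the guards. By Claim~\ref{cl:tangent}, both $f$ and $f'$ are vertical on every copy. There are at most two copies on which $f$ is not constant. For each of them, add to $V$ the two points, consecutive in the order of first coordinates, between which $f$ changes its value. The resulting set specifies $f$ and has at most $3t+7$ points.
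\item The function $f$ is tangent at $i$ and vertical on $C_i$. Then $V$ together with a specifying set for the restriction to $C_i$ specifies $f$. This takes at most $(3t+3)+(3t+7)$ points.
\item The function $f$ is tangent at $i$ and not vertical on $C_i$. By Claim~\ref{cl:tangent}, a specifying set for the restriction to $C_i$ specifies $f$. This takes at most $6t+10$ points.
\end{enumerate}

For the lower bound we define families $\FF_j\subseteq\HH(Y_j)$. Each member will take the value $0$ somewhere and have a representation in which the second coordinate has coefficient $1$. Let $\FF_0$ consist of the zero function. For $i\in[t]$ and $g\in\FF_j$, include in $\FF_{j+1}$ the function that equals $g\circ\phi_i^{-1}$ on $C_i$, equals $0$ at the guard $(0,-9t^2)$, and equals $1$ elsewhere. If $au+v+c$ represents $g$, then $T_i(x,y)+\theta a(x-i)+\theta^2c$ represents the new function for small $\theta$. Distinct pairs $(i,g)$ give distinct functions.

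An adversary answers the first $t-1$ queries on $Y_{j+1}$ with $0$ at $(0,-9t^2)$ and with $1$ elsewhere. The learner cannot stop before asking that many, since two copies would contain no queried point. Afterwards some copy $C_i$ still contains no queried point. Every $g\in\FF_j$ remains possible on this copy, and queries outside it carry no information about $g$. So learning $\FF_{j+1}$ takes at least $t-1$ more queries than learning $\FF_j$, and $\tau(Y_j)\ge j(t-1)$.
\end{proof}

\section{Learning threshold functions on a lattice-convex set}
\label{sec:main}

This section is devoted to our main result.

\begin{theorem}\label{th:main}
Fix $n\ge1$ and $0<\varepsilon\le1$. Let $X\subset\Z^n$ be a lattice-convex set with $|X|\ge2$.
\begin{enumerate}
\item[(a)] Threshold functions on $X$ can be learned with $O(1)$ equivalence queries and $O(\log|X|+\sigma(X)^\varepsilon)$ membership queries.
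\item[(b)] $\tau(X)=\Theta(\sigma(X)+\log|X|)$.
\item[(c)] If $X$ is given as the set of lattice points of a polytope defined by rational linear inequalities, then the upper bounds in (a) and (b) are attained by algorithms whose running time is polynomial in the binary length of these inequalities.
\end{enumerate}
\end{theorem}

The proof has four steps. In Section~\ref{sec:cover} we cover $X$ by parallelepipeds. The values of the target at their vertices confine the undetermined points to a polytope which the separating hyperplane cuts near the middle. In Section~\ref{sec:balanced} we shrink this polytope with membership queries until its lattice points lie on a bounded number of hyperplanes. Repeating this in the hyperplanes gives, in Section~\ref{sec:batch}, an algorithm with $n$ batch queries. The batches are too large to be asked point by point, but their size is polynomial in $\sigma(X)+\log|X|$. In Section~\ref{sec:guess} we show that the answers to such batches can be guessed with a bounded number of mistakes. The steps are put together in Section~\ref{sec:proof}.

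\subsection{Covers by parallelepipeds}
\label{sec:cover}

A \emph{lattice parallelepiped} is a set
$$
\Pi=\Bigl\{\vect c+\sum_{j=1}^rt_j\vect u_j\ :\ |t_1|,\dots,|t_r|\le1\Bigr\},
$$
where $0\le r\le n$, $\vect c\in\Z^n$, and $\vect u_1,\dots,\vect u_r\in\Z^n$ are linearly independent. Its $2^r$ vertices are lattice points. We write $\Pi^+$ for the set obtained by allowing $|t_j|\le2$.

\begin{lemma}\label{lem:cover}
Let $X\subset\Z^n$ be an $n$-dimensional lattice-convex set such that $P=\conv X$ has $v$ vertices and $w(P)>2\omega$. Then $X$ can be covered by $O((v\log|X|)^{n+1})$ lattice parallelepipeds $\Pi$ with $\Pi^+\subseteq P$.
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem, $P$ is the union of at most $v^{n+1}$ simplices of dimension $n$ spanned by its vertices. Let $\Delta$ be one of them and put $\delta=n!\vol\Delta$. By Lemma~\ref{lem:vol}, $\delta\le n!\,2^n|X|$. Let $\lambda_0,\dots,\lambda_n$ be the barycentric coordinates with respect to $\Delta$, multiplied by $\delta$. By Cramer's rule, they take values in $\{0,1,\dots,\delta\}$ at the lattice points of $\Delta$.

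Partition $\{0,1,\dots,\delta\}$ into $O(\log|X|)$ intervals, in each of which the largest element is at most $1+\frac1{2n}$ times the smallest. (One of the intervals is $\{0\}$.) Put two lattice points $\vect x,\vect y$ of $\Delta$ in the same class if $\lambda_i(\vect x)$ and $\lambda_i(\vect y)$ lie in the same interval for every $i$. There are $O(\log^{n+1}|X|)$ classes, and within a class
\begin{equation}\label{eq:class}
|\lambda_i(\vect x)-\lambda_i(\vect y)|\le\frac{\lambda_i(\vect y)}{2n}\qquad(i=0,\dots,n).
\end{equation}

Apply Observation~\ref{obs:simplex} to the convex hull of a class. It gives points $\vect x_0,\dots,\vect x_r$ of the class such that the lattice parallelepiped $\Pi$ with $\vect c=\vect x_0$ and $\vect u_j=\vect x_j-\vect x_0$ contains the whole class. By (\ref{eq:class}), every $\vect z\in\Pi^+$ satisfies
$$
\lambda_i(\vect z)\ge\lambda_i(\vect x_0)-2r\cdot\frac{\lambda_i(\vect x_0)}{2n}\ge0
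$$
for all $i$. Hence $\Pi^+\subseteq\Delta\subseteq P$.
\end{proof}

The room that is left around each parallelepiped gives the following property.

\begin{definition}
An affine function $\ell$ is \emph{balanced} on a polytope $D$ if $\ell(D)=[-a,b]$, where $a,b>0$, $a\le3b$ and $b\le3a$.
\end{definition}

Given $f\in\HH(X)$ and a cover as in Lemma~\ref{lem:cover}, we call a parallelepiped \emph{mixed} if $f$ takes both values at its vertices. If $\Pi$ is not mixed, then $f$ is constant on $X\cap\Pi$.

\begin{lemma}\label{lem:mixed}
Suppose that there is a mixed parallelepiped, and let $D\subseteq P$ be the convex hull of the union of the sets $\Pi^+$ over all mixed $\Pi$. Then every representation $\ell$ of $f$ is balanced on $D$.
\end{lemma}
\begin{proof}
Let $\Pi$ be mixed, with centre $\vect c$. Then $\ell(\Pi)=[\ell(\vect c)-s,\ell(\vect c)+s]$ for some $s>|\ell(\vect c)|$. Hence $\ell(\Pi^+)=[\ell(\vect c)-2s,\ell(\vect c)+2s]=[-a_\Pi,b_\Pi]$, where $a_\Pi$ and $b_\Pi$ lie between $s$ and $3s$. So $a_\Pi\le3b_\Pi$ and $b_\Pi\le3a_\Pi$. It remains to note that $\ell(D)=[-\max a_\Pi,\max b_\Pi]$, where the maxima are taken over the mixed parallelepipeds.
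\end{proof}

\subsection{Functions with a balanced representation}
\label{sec:balanced}

Let $D$ be an $n$-dimensional polytope and let $0<\eta\le1/100$. A set $Q\subseteq D$ is an \emph{$\eta$-net} of $D$ if for every $\vect x\in D$ there is $\vect q\in Q$ with $\vect x-\vect q\in\eta(D-D)$. For such a pair of points, every affine function $\ell$ satisfies
\begin{equation}\label{eq:net}
|\ell(\vect x)-\ell(\vect q)|\le\eta\osc_D\ell.
\end{equation}
In particular, a function that is balanced on $D$ takes both signs on $Q$.

\begin{claim}\label{cl:net}
If $w(D)>2\omega/\eta$, then $D$ has an $\eta$-net consisting of at most $\lceil4n/\eta\rceil^n$ lattice points.
\end{claim}
\begin{proof}
By Observation~\ref{obs:simplex}, there are vertices $\vect x_0,\dots,\vect x_n$ of $D$ such that $D$ lies in the parallelepiped $\{\vect x_0+\sum t_j(\vect x_j-\vect x_0):|t_j|\le1\}$. Cut it into cells by dividing the range of each $t_j$ into $\lceil4n/\eta\rceil$ equal parts. The difference of two points of one cell is a vector $\sum s_j(\vect x_j-\vect x_0)$ with $\sum|s_j|\le\eta/2$, and so it belongs to $\frac\eta2(D-D)$.

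In every cell that meets $D$ choose a point $\vect z\in D$. The body $(1-\frac\eta2)\vect z+\frac\eta2D\subseteq D$ has lattice width greater than $\omega$, so it contains a lattice point $\vect q$. Since $\vect z-\vect q\in\frac\eta2(D-D)$, these lattice points form an $\eta$-net.
\end{proof}

\begin{claim}\label{cl:approx}
Let $Q$ be an $\eta$-net of $D$, and let $\ell,\ell'$ be affine functions with $\osc_D\ell=\osc_D\ell'=1$ and $\ell(\vect q)\ell'(\vect q)>0$ for all $\vect q\in Q$. If $\ell$ is balanced on $D$, then $|\ell-\ell'|\le100\eta$ on $D$.
\end{claim}
\begin{proof}
By (\ref{eq:net}), for every $\vect x\in D$,
\begin{equation}\label{eq:signs}
\ell(\vect x)\ge\eta\ \Longrightarrow\ \ell'(\vect x)\ge-\eta,\qquad
\ell(\vect x)\le-\eta\ \Longrightarrow\ \ell'(\vect x)\le\eta.
\end{equation}
Since $\ell$ is balanced, we have $|\ell|\le3/4$ on $D$, and there are points $\vect p_+,\vect p_-\in D$ with $\ell(\vect p_\pm)=\pm1/4$.

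Let $\vect z\in D$ and $\ell(\vect z)=0$. At the points $(1-4\eta)\vect z+4\eta\vect p_\pm$, the function $\ell$ equals $\pm\eta$, and $\ell'$ differs from $\ell'(\vect z)$ by at most $4\eta$. Therefore (\ref{eq:signs}) gives $|\ell'(\vect z)|\le5\eta$.

Put $\mu=2(\ell'(\vect p_+)-\ell'(\vect p_-))$ and $e=\ell'-\mu\ell$. We have just seen that $|e|\le5\eta$ at the zeros of $\ell$ in $D$. The midpoint of $\vect p_+$ and $\vect p_-$ is such a zero, and $e(\vect p_+)=e(\vect p_-)$ by the choice of $\mu$. Hence $|e(\vect p_\pm)|\le5\eta$. Now let $\vect x\in D$ and $s=4|\ell(\vect x)|\le3$. For a suitable $\vect p\in\{\vect p_+,\vect p_-\}$, the point $\vect z=(\vect x+s\vect p)/(1+s)$ is a zero of $\ell$ in $D$, and so
$$
|e(\vect x)|=|(1+s)e(\vect z)-s\,e(\vect p)|\le35\eta.
$$
Comparing the oscillations of $\ell'$ and $\mu\ell$, we obtain $\bigl||\mu|-1\bigr|\le70\eta$. By (\ref{eq:signs}), $\mu\ge-4\eta$. As $1-70\eta>4\eta$, it follows that $\mu$ is positive and $|\mu-1|\le70\eta$. Thus $|\ell'-\ell|\le|e|+|\mu-1|\,|\ell|\le35\eta+\frac34\cdot70\eta<100\eta$ on $D$.
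\end{proof}

\begin{lemma}\label{lem:zoom}
Let $X\subset\Z^n$ be lattice-convex, $|X|\ge2$. Suppose that we are given a polytope $D\subseteq\conv X$ on which some representation $\ell$ of the target $f$ is balanced. Then with $O(\log|X|)$ membership queries we can find $O(1)$ hyperplanes and determine $f$ at all lattice points of $D$ outside these hyperplanes.
\end{lemma}
\begin{proof}
We may assume that $D$ is $n$-dimensional, since otherwise one hyperplane contains it. Put $\rho=1/(20n)$ and $\eta=\rho/100$. We construct $n$-dimensional polytopes $D=D_0\supseteq D_1\supseteq\cdots$ such that $\ell$ is balanced on $D_i$ and $f$ is known at the lattice points of $D\setminus D_i$. If $w(D_i)\le2\omega/\eta$, we stop, because the lattice points of $D_i$ then lie on $O(1)$ hyperplanes.

Otherwise, take the $\eta$-net $Q$ of $D_i$ given by Claim~\ref{cl:net}. It has $O(1)$ points, and they belong to $X$ since $X$ is lattice-convex. Query them, and choose any representation $\ell'$ of the restriction of $f$ to $Q$. This function is not constant, as $f$ takes both values on $Q$. Multiplying $\ell$ and $\ell'$ by positive numbers, we may assume that both have oscillation $1$ on $D_i$. By Claim~\ref{cl:approx}, $|\ell-\ell'|\le\rho$ on $D_i$. Choose any $t\in[2\rho,4\rho]$ and let
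$$
D_{i+1}=\{\vect x\in D_i:|\ell'(\vect x)|\le t\}.
$$

On $D_i\setminus D_{i+1}$ the functions $\ell$ and $\ell'$ have the same sign, so $f$ is known there. The interval $\ell'(D_i)$ contains $[-\frac14+\rho,\frac14-\rho]$, which contains $[-t,t]$ because $5\rho\le\frac14$. Hence $D_{i+1}$ is $n$-dimensional and $\ell'(D_{i+1})=[-t,t]$. It follows that $\ell(D_{i+1})=[-a,b]$ with $a,b\in[t-\rho,t+\rho]$. Since $t+\rho\le3(t-\rho)$, the function $\ell$ is balanced on $D_{i+1}$.

To bound the number of steps, let $A$ be the largest $(n-1)$-dimensional volume of an intersection of $D_i$ with a level hyperplane of $\ell'$, and let $h$ be the distance between the two level hyperplanes that support $D_i$. The polytope $D_i$ contains two pyramids over the largest intersection whose heights add up to $h$, so $\vol D_i\ge Ah/n$. Therefore
$$
\vol D_{i+1}\le2thA\le8\rho n\vol D_i<\tfrac12\vol D_i.
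$$
If we do not stop at $D_i$, then Lemma~\ref{lem:vol} applies to both $D_i$ and $D_0$, and it gives $1\le\vol D_i\le2^{-i}\vol D_0\le2^{n-i}|X|$. Thus $i\le n+\log|X|$.
\end{proof}

\subsection{Learning with batch queries}
\label{sec:batch}

\begin{lemma}\label{lem:batch}
Let $X\subset\Z^n$ be lattice-convex, $|X|\ge2$, and put $R=\sigma(X)+\log|X|$. Threshold functions on $X$ can be learned with $O(\log|X|)$ membership queries and at most $n$ batch queries, each of size $O(R^{2n+2})$.
\end{lemma}
\begin{proof}
The algorithm works in phases $d=n,n-1,\dots,1$. Before phase $d$ it holds a list of $O(1)$ sections of $X$, each of dimension at most $d$, and it knows the target $f$ outside their union. Initially the list consists of $X$. In phase $d$, every $d$-dimensional section $Y$ in the list is replaced by $O(1)$ sections of smaller dimension. To do this we regard $Y$ as a subset of $\Z^d$ and use the preceding lemmas with $d$ in place of $n$.

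If $w(\conv Y)\le2\omega(d)$, then $Y$ lies on $O(1)$ hyperplanes of $\R^d$, and we replace it by its non-empty intersections with them. For each of the other $d$-dimensional sections we take the cover given by Lemma~\ref{lem:cover}. By Lemma~\ref{lem:basic}(b), it has $O((\sigma(X)\log|X|)^{d+1})$ members, and their vertices belong to $Y$. We ask one batch query, consisting of the vertices of all the parallelepipeds in all these covers. Its size is $O(R^{2n+2})$.

Consider one of the covered sections $Y$. The answer determines $f$ on the parallelepipeds that are not mixed. If none is mixed, we delete $Y$ from the list. Otherwise, the remaining points of $Y$ lie in the polytope $D$ of Lemma~\ref{lem:mixed}, on which the representations of $f$ are balanced. By Lemma~\ref{lem:zoom}, $O(\log|X|)$ membership queries determine $f$ on $Y$ outside $O(1)$ hyperplanes of $\R^d$. We replace $Y$ by its non-empty intersections with these hyperplanes.

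After phase $1$ the list consists of $O(1)$ points, and we query each of them.
\end{proof}

\subsection{Learning without batch queries}
\label{sec:guess}

The next lemma holds for arbitrary finite domains.

\begin{lemma}\label{lem:guess}
Fix an integer $r\ge0$ and a number $\gamma>0$. Let $X\subset\R^n$ be finite, and suppose that an algorithm $\mathcal A$ learns $\HH(X)$ with at most $q$ membership queries and at most $r$ batch queries, each of size at most $N$, where $N\ge1$. Then $\HH(X)$ can be learned with $O(1)$ equivalence queries and $O(q+N^\gamma)$ membership queries.
\end{lemma}
\begin{proof}
We simulate $\mathcal A$, giving true answers to its membership queries and guessed answers to its batch queries. The \emph{transcript} of a simulation is the set of examples given to $\mathcal A$ so far. While the transcript is consistent, the simulation is the beginning of a genuine run of $\mathcal A$ on some threshold function. It therefore respects the bounds $q$, $r$ and $N$, and if $\mathcal A$ halts, then its output is the only threshold function that agrees with the transcript. An example $(\vect x,\alpha)$ is \emph{wrong} if $\alpha\ne f(\vect x)$, where $f$ is the actual target.

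Fix an integer $m\ge2/\gamma$. We describe a recursive procedure whose input is a state of the simulation, with transcript $T$. The procedure either identifies $f$, in which case the whole computation stops, or returns a wrong example from $T$. It runs $\mathcal A$ from the given state, answering membership queries truthfully, until one of the following events occurs. The first event is checked at the start and after every answer, and it takes priority.

\begin{enumerate}
\item \emph{The transcript is inconsistent.} By Theorem~\ref{th:kirch} it has an inconsistent subset of at most $n+2$ examples. Query their points. At least one of these examples is wrong, and it belongs to $T$, because the examples added after $T$ are true. Return it.

\item \emph{The algorithm $\mathcal A$ halts with output $h$.} Ask the equivalence query $h$. If the answer is `yes', stop. If it is a point $\vect x$, add the true example $(\vect x,1-h(\vect x))$ to the transcript. This makes the transcript inconsistent, and we proceed as in the first event.

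\item \emph{The algorithm $\mathcal A$ asks a batch query $S$.} Put $b=1+\lceil|S|^{1/m}\rceil$ and $G=\HH(S)$, and repeat the following.
\begin{enumerate}
\item If there is a point of $S$ at which each of the values $0$ and $1$ is taken by at least $|G|/b$ members of $G$, query it, and delete from $G$ the members that disagree with the answer.
\item Otherwise, for every $\vect x\in S$ there is a value $g(\vect x)$ from which fewer than $|G|/b$ members of $G$ differ at $\vect x$. Make a copy of the simulation, answer the batch query in the copy by $g$, and call the procedure on the resulting state. If the call returns an example from $T$, return it. Any other example returned by the call has the form $(\vect x,g(\vect x))$ with $\vect x\in S$. In that case delete from $G$ all members that take the value $g(\vect x)$ at $\vect x$.
\end{enumerate}
\end{enumerate}

In the third event, the restriction of $f$ to $S$ is never deleted from $G$, and initially $|G|\le2|S|^n$ by (\ref{eq:count}). Step (a) multiplies $|G|$ by at most $1-1/b$, so the number of times it is performed is at most
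$$
b\ln(2|S|^n)=O(N^\gamma).
$$
A deletion in step (b) multiplies $|G|$ by less than $1/b$, so the number of times step (b) is performed is at most
$$
1+\log_b(2|S|^n)\le mn+2.
$$

We call the procedure on the initial state of $\mathcal A$. A call at depth $i$ of the recursion continues a simulation in which $i$ batch queries have been answered, so the third event cannot occur at depth $r$. Hence the computation terminates after at most $\sum_{i=0}^r(mn+2)^i=O(1)$ calls. Apart from its recursive calls, each call asks at most one equivalence query and at most $q+n+2+O(N^\gamma)$ membership queries. The initial call has $T=\emptyset$ and cannot return an example, so the computation ends by identifying $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

\begin{proof}[Proof of (a)]
Apply Lemma~\ref{lem:guess} to the algorithm of Lemma~\ref{lem:batch}, with $r=n$ and $\gamma=\varepsilon/(2n+2)$. We obtain an algorithm with $O(1)$ equivalence queries and $O(\log|X|+R^\varepsilon)$ membership queries. Since $\varepsilon\le1$ and $\log|X|\ge1$, we have $R^\varepsilon\le\sigma(X)^\varepsilon+\log|X|$.
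\end{proof}

\begin{proof}[Proof of (b)]
The lower bound is (\ref{eq:lower}). For the upper bound, run the algorithm from (a), and answer each equivalence query $h$ by asking for the values of $f$ at the essential points of $h$. By Lemma~\ref{lem:basic}(a), this takes at most $\sigma(X)$ membership queries, and it either produces a counterexample or shows that $f=h$.
\end{proof}

\begin{proof}[Proof of (c)]
In fixed dimension, the following tasks can be done in polynomial time on rational data:
\begin{enumerate}
\item[(i)] solving linear programs, passing between the vertices and the inequalities of a polytope, and finding lattice coordinates on an affine subspace \cite{Sc86};
\item[(ii)] finding a lattice point in a polyhedron, or deciding that there is none \cite{Le83};
\item[(iii)] listing the vertices of the convex hull of the lattice points of a polytope \cite{Ha89} (see also \cite{CHKM92}).
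\end{enumerate}

Consider first the algorithm of Lemma~\ref{lem:batch}. The convex hulls of the sections are found by (iii). A polytope $D$ has $w(D)\le W$ if and only if there is an integer vector $\vect c$, with some coordinate at least $1$, such that $\vect c\cdot(\vect x-\vect y)\le W$ for all vertices $\vect x,\vect y$ of $D$. So (ii) performs the width tests and finds the hyperplanes. Each class in Lemma~\ref{lem:cover} is the set of lattice points of a polytope defined by integer bounds on $\lambda_0,\dots,\lambda_n$. Its parallelepiped is found by (iii) and a search through the simplices spanned by the listed vertices. The nets of Claim~\ref{cl:net} are found by (i) and (ii).

We must check that the numbers stay short during the iteration in Lemma~\ref{lem:zoom}. The points of $Q$ belong to the current section, so the restriction of $f$ to $Q$ has an integer representation $a$ whose length is bounded by a polynomial independent of $i$. We take $\ell'=a/\osc_{D_i}a$ and use the freedom in the choice of $t\in[2\rho,4\rho]$ to make $t\osc_{D_i}a=2^j$ with $j\in\Z$. Here $|j|$ is polynomially bounded, because $\osc_{D_i}a$ is at least $1$ and at most the oscillation of $a$ on the convex hull of the section. Thus each step adds to the description of $D_i$ the two inequalities $|a(\vect x)|\le2^j$, whose length has a bound independent of $i$. The lengths may grow polynomially from one phase to the next, but there are only $n$ phases. At the end the algorithm outputs an integer affine function that represents the answers it has received. This function represents $f$, since all its small perturbations agree with the answers and the answers determine $f$.

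In Lemma~\ref{lem:guess}, consistency is tested by linear programming, and a small inconsistent subset is found by deleting examples one at a time for as long as the set stays inconsistent. The set $\HH(S)$ has polynomial size and can be listed by adding the points of $S$ one at a time. The algorithm $\mathcal A$ is run only on consistent transcripts, so its time bound applies to each of the $O(1)$ calls.

Finally, for (b) we need the essential points of a function $h$ with a given integer representation $a$. By (iii), we list the vertices of the convex hulls of $\{\vect x\in X:a(\vect x)\ge1\}$ and $\{\vect x\in X:a(\vect x)\le-1\}$. The inequalities given by these vertices define the cone of representations of $h$. As in the proof of Lemma~\ref{lem:basic}(a), deleting the redundant inequalities leaves exactly those of the essential points.
\end{proof}

\section{Grids, randomized learners and quantum learners}
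\label{sec:cor}

The teaching dimension of the grid is known.

\begin{theorem}\label{th:grid}{\rm\cite{SZ98,CZ16}}
For every fixed $n\ge2$, $\sigma(E_k^n)=\Theta(\log^{n-2}k)$.
\end{theorem}

The grid is lattice-convex and $\log|E_k^n|=n\log k$. Theorem~\ref{th:main} with $\varepsilon=1/n$ therefore closes the gap in (\ref{eq:old}).

\begin{corollary}\label{cor:grid}
For every fixed $n\ge3$,
$$
\tau(E_k^n)=\Theta(\log^{n-2}k).
$$
Moreover, threshold functions on $E_k^n$ can be learned with $O(\log k)$ membership queries and $O(1)$ equivalence queries. Both upper bounds are attained in time polynomial in $\log k$.
\end{corollary}

Let $\tau_{\rm r}(X)$ and $\tau_{\rm q}(X)$ be the analogues of $\tau(X)$ for randomized and quantum algorithms that output every target with probability at least $2/3$. A quantum membership query is the map $|\vect x,\alpha\rangle\mapsto|\vect x,\alpha\oplus f(\vect x)\rangle$.

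\begin{corollary}\label{cor:quantum}
For fixed $n$ and every lattice-convex set $X\subset\Z^n$ with $|X|\ge2$,
$$
\tau_{\rm r}(X)=\Theta\bigl(\sigma(X)+\log|X|\bigr),\qquad
\tau_{\rm q}(X)=\Theta\bigl(\sqrt{\sigma(X)}+\log|X|\bigr).
$$
In particular, $\tau_{\rm q}(E_k^n)=\Theta(\log^{(n-2)/2}k)$ for every fixed $n\ge4$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:basic}(a), some $f\in\HH(X)$ has $\sigma(X)$ essential points. Distinguishing $f$ from the functions obtained by changing one of these values is unordered search among $\sigma(X)$ items. It needs $\Omega(\sigma(X))$ randomized queries and $\Omega(\sqrt{\sigma(X)})$ quantum queries \cite{BBBV97}. Identifying one of the $|X|+1$ functions produced by a sweeping hyperplane is ordered search, which needs $\Omega(\log|X|)$ queries in both models \cite{HNS02}. This proves the lower bounds.

The randomized upper bound follows from Theorem~\ref{th:main}(b). For the quantum upper bound, run the algorithm of Theorem~\ref{th:main}(a) with $\varepsilon=1/2$. Answer each equivalence query $h$ by a quantum search \cite{BBHT98} for an essential point of $h$ at which $f$ and $h$ differ, and answer `yes' if none is found. With $O(\sqrt{\sigma(X)})$ queries the probability of missing such a point can be made smaller than any given constant, and there are only $O(1)$ searches.
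\end{proof}

\section{Conclusion and open problems}
\label{sec:con}

We have shown that on a lattice-convex set of fixed dimension the two elementary lower bounds for learning threshold functions, the teaching dimension and the logarithm of the size of the domain, together give the right order of the query complexity (Theorem~\ref{th:main}). This determines the complexity of learning threshold functions of $k$-valued logic in any fixed number of variables (Corollary~\ref{cor:grid}).

Our constants grow rapidly with the dimension, and we have not tried to optimize them. Is $\tau(X)\le p(n)(\sigma(X)+\log|X|)$ for some polynomial $p$ and all lattice-convex sets $X\subset\Z^n$? A related problem is to find how the number of equivalence queries in Corollary~\ref{cor:grid} must grow with $n$. At least one is necessary for $n\ge4$.

Theorem~\ref{th:non} shows that some assumption on the domain is needed. Lemma~\ref{lem:guess} uses none, so the conclusions of Theorem~\ref{th:main}(a) and (b) hold for every family of domains that satisfies the conclusion of Lemma~\ref{lem:batch}. It remains to find out which other natural domains do.

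\end{document}
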